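# Selection and Exponential Weighting: Short Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Gaussian regression with fixed design, Rigollet and Tsybakov (2012) showed that selecting one function from a dictionary of size $M$ incurs a worst-case excess risk of order $\sigma\sqrt{(\log M)/n}$. Their proof combines a random dictionary, a restricted isometry theorem and an information-theoretic bound on multiple testing. We prove the same theorem, with explicit constants, from one algebraic identity and one inequality between two normal densities. We also give a short, self-contained derivation of their sparsity oracle inequalities for exponential weights.

## 1. Introduction

It has long been understood that averaging the elements of a dictionary can be much better than choosing one of them (see, e.g., Catoni, 2004). Rigollet and Tsybakov (2012), henceforth RT, make both sides of this comparison precise in Gaussian regression and draw consequences for sparse estimation. The aim of this note is to obtain their results by elementary means.

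We observe
$$
Y_i=\eta(x_i)+\xi_i,\qquad i=1,\dots,n, \tag{1.1}
$$
where the design points $x_i$ are fixed and the $\xi_i$ are i.i.d. $\mathcal N(0,\sigma^2)$. As in RT, a function is identified with the vector in $\mathbb R^n$ of its values on the design, so that $\mathbf Y=\eta+\xi$. Write
$$
\langle f,g\rangle=\frac1n\sum_{i=1}^n f(x_i)g(x_i),\qquad \|f\|^2=\langle f,f\rangle,\qquad R(f)=\|f-\eta\|^2 .
$$
Given a dictionary $\mathcal H=\{f_1,\dots,f_M\}$, one looks for *sharp oracle inequalities*
$$
\mathbb E R(\hat f)\le\min_{1\le j\le M}R(f_j)+\delta_{n,M}
$$
with a small remainder $\delta_{n,M}$. Exponential weights achieve $\delta_{n,M}=4\sigma^2(\log M)/n$ (Leung and Barron, 2006; Dalalyan and Tsybakov, 2008).

Theorem 2.1 of RT, the one theorem proved there rather than quoted, says that for *selectors*, the estimators with values in $\mathcal H$, the best possible remainder has the larger order $\sigma\sqrt{(\log M)/n}$. This theorem is our main concern. An earlier version is due to Juditsky, Rigollet and Tsybakov (2008, Proposition 2.1). It uses $M$ orthonormal functions, and these exist in model (1.1) only when $M\le n$. To reach $M$ exponential in $n$, RT build a nearly orthogonal dictionary at random. We shall see that no form of orthogonality is needed.

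Section 2 states the theorem on selectors and compares the two proofs. Section 3 treats aggregation by exponential weights, and Section 4 deduces the sparsity oracle inequalities. Section 5 records the origin of the ideas that we use. Both theorems are proved in the Appendix, without appeal to any result from the literature.

## 2. Suboptimality of Selectors

Let $\hat f^{\rm erm}$ be any minimizer of $\|\mathbf Y-f\|^2$ over $f\in\mathcal H$.

**Theorem 2.1.** *If $\|f_j\|\le1$ for all $j$, then for every $\eta$,*
$$
\mathbb E R(\hat f^{\rm erm})\le\min_{1\le j\le M}R(f_j)+2\sigma\sqrt{\frac{2\log M}{n}}. \tag{2.1}
$$
*Conversely, suppose that*
$$
(\sigma\vee1)\sqrt{(\log M)/n}\le 4/5. \tag{2.2}
$$
*Then there is a dictionary of $M$ distinct functions of norm one such that, for every selector $\hat S_n$, some $\eta$ with $\|\eta\|\le1$ satisfies*
$$
\mathbb E R(\hat S_n)\ge\min_{1\le j\le M}R(f_j)+\frac\sigma4\sqrt{\frac{\log M}{n}}. \tag{2.3}
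$$

The proof is given in Appendix A.1.

This is Theorem 2.1 of RT, with $C_0=4/5$ and $C_*=1/4$ in place of unspecified constants, and with the remainder in (2.1) halved.

The lower bound has a simple geometric cause. If $f$ and $\phi$ have norm one and $\eta=a\phi$, then
$$
R(f)-R(\phi)=2a\bigl(1-\langle f,\phi\rangle\bigr)=a\|f-\phi\|^2. \tag{2.4}
$$
The excess risk is thus *linear* in the signal strength $a$ for as long as the direction $\phi$ cannot be estimated accurately. When $\phi$ is a vertex of a cube of dimension $d\approx\log_2M$, this is the case for $a=\sigma\sqrt{d/n}$, because each sign of $\phi$ is then observed once, at signal-to-noise ratio one.

The argument of RT instead shows that the selector misses the oracle with constant probability, and that every miss is costly. The first step needs Kullback–Leibler computations and a bound for testing $M$ hypotheses (Tsybakov, 2009, Theorem 2.5). The second needs a well-separated dictionary, which they obtain from the restricted isometry theorem of Baraniuk et al. (2008). Identity (2.4) charges each error according to its size, and both tools become unnecessary.

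## 3. Aggregation of Estimators

Consider estimators $\hat f_j=A_j\mathbf Y+b_j$, $j=1,\dots,K$, with deterministic $A_j$ and $b_j$. Let $|\cdot|_2$ be the Euclidean norm, and let
$$
r_j=|\mathbf Y-\hat f_j|_2^2+2\sigma^2\operatorname{Tr}A_j-n\sigma^2
$$
be the usual unbiased estimator of $n\,\mathbb ER(\hat f_j)$. Denote by $\Lambda^K$ the set of probability vectors on $\{1,\dots,K\}$, and by $\mathcal K(\lambda,\pi)=\sum_j\lambda_j\log(\lambda_j/\pi_j)\ge0$ the Kullback–Leibler divergence. For a prior $\pi\in\Lambda^K$ and a temperature $\beta>0$, define
$$
g_j=e^{-r_j/\beta},\qquad g=\sum_j\pi_jg_j,\qquad w_j=\frac{\pi_jg_j}{g},\qquad \hat f^\pi=\sum_jw_j\hat f_j .
$$

**Theorem 3.1.** *Assume one of the following:*

*(i) each $\hat f_j$ is the orthogonal projection of $\mathbf Y$ onto an affine subspace, and $\beta\ge4\sigma^2$;*

*(ii) $b_j=0$ for all $j$, the $A_j$ are symmetric, positive semidefinite and commute, and $\beta\ge8\sigma^2$.*

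*Then*
$$
\mathbb ER(\hat f^\pi)\le\min_{\lambda\in\Lambda^K}\Bigl\{\sum_{j}\lambda_j\,\mathbb ER(\hat f_j)+\frac\beta n\,\mathcal K(\lambda,\pi)\Bigr\}. \tag{3.1}
$$

The proof is given in Appendix A.2.

A point is an affine subspace, so (i) covers deterministic dictionaries. The statement therefore contains Theorems 3.1 and 4.1 of RT, which they quote from Leung and Barron (2006), Dalalyan and Tsybakov (2008) and Dalalyan and Salmon (2012).

The usual proof differentiates the weights and cancels the resulting covariance against a variance term. In case (i) this computation can be skipped. At $\beta=4\sigma^2$, Stein's risk estimate for the aggregate is $n\sigma^2+4\sigma^4\Delta g/g$, and it suffices to note that the Laplacian $\Delta$ is linear. Only this case is needed for sparse estimation.

## 4. Sparse Estimation

### 4.1 Sparsity Pattern Aggregation

Write $\mathsf f_\theta=\sum_j\theta_jf_j$, and fix subspaces $W_1,\dots,W_L$ of $\mathbb R^M$. For $J\subseteq\{1,\dots,L\}$, let $S_J=\sum_{k\in J}W_k$, and let $\hat f_J$ be the projection of $\mathbf Y$ onto $\{\mathsf f_\theta:\theta\in S_J\}$. By Pythagoras' theorem,
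$$
\mathbb ER(\hat f_J)\le R(\mathsf f_\theta)+\sigma^2\frac{\dim S_J}{n}\qquad\text{for all }\theta\in S_J .
$$
Following RT, take the prior
$$
\pi_J=\Bigl[\binom L{|J|}e^{|J|}H_L\Bigr]^{-1},\qquad H_L=\sum_{k=0}^Le^{-k}.
$$
Since $\binom Lk\le(eL/k)^k$ and $H_L<e/(e-1)<e^{1/2}$, we have
$$
\log(1/\pi_J)\le2|J|\log(eL/|J|)+1/2,
$$
with the convention $0\log\infty=0$. Let $\tilde f$ be the aggregate of the $\hat f_J$ with this prior and $\beta=4\sigma^2$. Taking for $\lambda$ in (3.1) the point mass at $J$ gives the next bound.

**Corollary 4.1.** *For every dictionary, every $J$ and every $\theta\in S_J$,*
$$
\mathbb ER(\tilde f)\le R(\mathsf f_\theta)+\sigma^2\,\frac{\dim S_J+2}{n}+\frac{8\sigma^2}{n}|J|\log\frac{eL}{|J|}. \tag{4.1}
$$

### 4.2 Three Kinds of Sparsity

*Coordinatewise sparsity.* Let $L=M$, let $W_k$ be spanned by the $k$th basis vector $e_k$, and let $J$ be the support of $\theta$. Then $\dim S_J=|J|=|\theta|_0$, and (4.1) implies the basic sparsity oracle inequality of RT:
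$$
\mathbb ER(\tilde f)\le\inf_{\theta\in\mathbb R^M}\Bigl\{R(\mathsf f_\theta)+\frac{9\sigma^2}{n}|\theta|_0\log\frac{eM}{|\theta|_0}+\frac{2\sigma^2}{n}\Bigr\}.
$$

*Fused sparsity.* For an invertible matrix $D$, let $W_k$ be spanned by $D^{-1}e_k$, and let $J$ be the support of $D\theta$. The same bound holds with $|D\theta|_0$ in place of $|\theta|_0$. This is Corollary 5.1 of RT.

*Group sparsity.* For arbitrary groups $B_1,\dots,B_L\subseteq\{1,\dots,M\}$, let $W_k$ consist of the vectors supported in $B_k$. Then $\dim S_J=|\bigcup_{k\in J}B_k|$. If $J$ indexes a smallest family of groups covering the support of $\theta$, then (4.1) is Corollary 5.2 of RT.

## 5. Related Problems

*Lower bounds.* Treating the coordinates of a cube one at a time is the method of Assouad (1983), and the overlap of two densities is the two-point bound of Le Cam (1973). Cubes of dimension about $\log_2M$ have been used for aggregation lower bounds in i.i.d. learning models by Lecué (2007), Audibert (2009) and Wegel et al. (2026). Lower bounds for selectors in classification and in density estimation appear in Lecué (2007) and Bellec (2017). Our contribution is to combine the cube with (2.4), which reduces the theorem of RT to a one-dimensional calculation.

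The proof gives slightly more than is stated. It applies to every estimator of norm one, whether or not its values lie in $\mathcal H$. With another constant, it also applies to any i.i.d. noise for which the last integral in (A.2) is positive.

*Exponential weights.* Expressing an unbiased risk estimate through a Laplacian goes back to Stein (1981), and George (1986) applied this to mixtures. We run the bound of Leung and Barron (2006) through that formula and keep their final entropy step, so the gain here is more modest than for Theorem 2.1. Our proof of case (ii) rearranges that of Dalalyan and Salmon (2012) and is included for completeness. For deterministic dictionaries, Dalalyan (2022) gives a different proof that extends to non-Gaussian noise.

## Appendix

### A.1 Proof of Theorem 2.1

Both claims are trivial when $M=1$, so let $M\ge2$.

*Upper bound.* Let $f^*$ minimize $R$ over $\mathcal H$. Expanding $\|\mathbf Y-\hat f^{\rm erm}\|^2\le\|\mathbf Y-f^*\|^2$ gives
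$$
R(\hat f^{\rm erm})-R(f^*)\le2\langle\xi,\hat f^{\rm erm}\rangle-2\langle\xi,f^*\rangle .
$$
The last term has mean zero. Each $\langle\xi,f_j\rangle$ is centered Gaussian with variance at most $\sigma^2/n$, so Jensen's inequality gives, for $t>0$,
$$
\mathbb E\max_j\langle\xi,f_j\rangle\le\frac1t\log\sum_j\mathbb Ee^{t\langle\xi,f_j\rangle}\le\frac{\log M}{t}+\frac{t\sigma^2}{2n}.
$$
The choice $t=\sqrt{2n\log M}/\sigma$ proves (2.1).

*Lower bound.* Set $d=\lfloor\log_2M\rfloor$ and $a=\sigma\sqrt{d/n}$. Since $(4/5)^2<\log2$, condition (2.2) gives $1\le d<n$ and $a<1$. For $\omega\in\{-1,1\}^d$, define
$$
\phi_\omega=\sqrt{n/d}\;(\omega_1,\dots,\omega_d,0,\dots,0),\qquad \eta_\omega=a\phi_\omega .
$$
Then $\|\phi_\omega\|=1$ and $\|\eta_\omega\|<1$. Let $\mathcal H$ consist of the $2^d$ functions $\phi_\omega$ and any $M-2^d$ other functions of norm one.

Fix a selector and put $s_i=\sqrt{d/n}\,\hat S_n(x_i)$. When $\eta=\eta_\omega$, identity (2.4) shows that $\phi_\omega$ minimizes $R$ over $\mathcal H$ and that
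$$
R(\hat S_n)-\min_jR(f_j)=a\|\hat S_n-\phi_\omega\|^2\ge\frac ad\sum_{i=1}^d(s_i-\omega_i)^2. \tag{A.1}
$$

Now draw $\omega$ uniformly at random, and fix $i\le d$. Given $\omega_i$, the variable $Y_i/\sigma$ is $\mathcal N(\omega_i,1)$, and the pair $(\omega_i,Y_i)$ is independent of the other observations. Conditionally on those observations, $s_i$ is a function $s(Y_i/\sigma)$. Let $\gamma$ be the standard normal density. Since $(s-1)^2+(s+1)^2\ge2$, the conditional mean of $(s_i-\omega_i)^2$ is
$$
\frac12\int\bigl[(s(z)-1)^2\gamma(z-1)+(s(z)+1)^2\gamma(z+1)\bigr]\,dz\ \ge\ \int\min\{\gamma(z-1),\gamma(z+1)\}\,dz. \tag{A.2}
$$
The right-hand side equals $\mathbb P(|\mathcal N(0,1)|>1)>0.3$.

By (A.1), the expected excess risk, averaged over $\omega$, is at least $0.3\,a$. Hence it is at least $0.3\,a$ for some $\omega$. Finally, $M<2^{d+1}\le4^d$, so
$$
0.3\,a\ge\frac{0.3}{\sqrt{\log4}}\;\sigma\sqrt{\frac{\log M}{n}}\ge\frac\sigma4\sqrt{\frac{\log M}{n}}.\qquad\square
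$$

### A.2 Proof of Theorem 3.1

We may discard the indices with $\pi_j=0$. Regard all quantities as functions of the data $y\in\mathbb R^n$, and set
$$
h_j=\hat f_j-y,\qquad h=\sum_jw_jh_j=\hat f^\pi-y .
$$
For a vector field $v$, let $U[v]=n\sigma^2+|v|_2^2+2\sigma^2\operatorname{div}v$. Then $U[h_j]=r_j$.

The $\log g_j$ are quadratic polynomials, so $h$ is smooth and grows at most polynomially, as do its first derivatives. Integration by parts gives $\mathbb E\,\xi^\top h(\mathbf Y)=\sigma^2\,\mathbb E\operatorname{div}h(\mathbf Y)$, and likewise for $h_j$. Therefore
$$
n\,\mathbb ER(\hat f^\pi)=\mathbb E\,U[h],\qquad n\,\mathbb ER(\hat f_j)=\mathbb E\,r_j .
$$
We show below that
$$
U[h]\le\sum_jw_jr_j. \tag{A.3}
$$
This suffices. Indeed, $r_j=-\beta\log g-\beta\log(w_j/\pi_j)$, so for every $\lambda\in\Lambda^K$,
$$
\sum_jw_jr_j=-\beta\log g-\beta\mathcal K(w,\pi)\le-\beta\log g+\beta\mathcal K(\lambda,w)=\sum_j\lambda_jr_j+\beta\mathcal K(\lambda,\pi).
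$$
Taking expectations yields (3.1).

*Case (i).* Up to a constant, $r_j$ is the squared distance from $y$ to an affine subspace, so $\nabla r_j=-2h_j$. Thus $h_j=(\beta/2)\nabla g_j/g_j$, and averaging with the weights $w_j$ gives $h=(\beta/2)\nabla g/g$. Consequently
$$
U[h]=n\sigma^2+\beta\sigma^2\,\frac{\Delta g}{g}+\Bigl(1-\frac{4\sigma^2}{\beta}\Bigr)|h|_2^2 ,
$$
and the same formula holds for each pair $(g_j,h_j)$. By linearity, $\Delta g/g=\sum_jw_j\Delta g_j/g_j$. By convexity, $|h|_2^2\le\sum_jw_j|h_j|_2^2$. Since $\beta\ge4\sigma^2$, this proves (A.3).

*Case (ii).* Put $u_j=h_j-2\sigma^2\nabla g_j/g_j$ and $u=\sum_jw_ju_j=h-2\sigma^2\nabla g/g$. By the product rule,
$$
U[h]=n\sigma^2+2\sigma^2\,\frac{\operatorname{div}(gh)}{g}+h^\top u,
$$
and the same formula holds for each triple $(g_j,h_j,u_j)$. Since $gh=\sum_j\pi_jg_jh_j$, the middle term is the $w$-average of its counterparts. Hence
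$$
\sum_jw_jr_j-U[h]=\frac12\sum_{j,l}w_jw_l\,(h_j-h_l)^\top(u_j-u_l). \tag{A.4}
$$
In a common orthonormal eigenbasis, $\mathbf I-A_j$ is diagonal with entries $t_{ji}\le1$. In this basis the $i$th coordinates of $h_j$ and $u_j$ are $-t_{ji}y_i$ and $-\psi(t_{ji})y_i$, where $\psi(t)=t-4\sigma^2t^2/\beta$. For $\beta\ge8\sigma^2$, the function $\psi$ is nondecreasing on $(-\infty,1]$. Every term of (A.4) is therefore nonnegative, which proves (A.3). $\square$

## References

Assouad, P. (1983). Deux remarques sur l'estimation. *C. R. Acad. Sci. Paris Sér. I Math.* **296** 1021–1024.

Audibert, J.-Y. (2009). Fast learning rates in statistical inference through aggregation. *Ann. Statist.* **37** 1591–1646.

Baraniuk, R., Davenport, M., DeVore, R. and Wakin, M. (2008). A simple proof of the restricted isometry property for random matrices. *Constr. Approx.* **28** 253–263.

Bellec, P. C. (2017). Optimal exponential bounds for aggregation of density estimators. *Bernoulli* **23** 219–248.

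Catoni, O. (2004). *Statistical Learning Theory and Stochastic Optimization*. Lecture Notes in Math. **1851**. Springer, Berlin.

Dalalyan, A. S. (2022). Simple proof of the risk bound for denoising by exponential weights for asymmetric noise distributions. arXiv:2212.12950.

Dalalyan, A. S. and Salmon, J. (2012). Sharp oracle inequalities for aggregation of affine estimators. *Ann. Statist.* **40** 2327–2355.

Dalalyan, A. S. and Tsybakov, A. B. (2008). Aggregation by exponential weighting, sharp PAC-Bayesian bounds and sparsity. *Machine Learning* **72** 39–61.

George, E. I. (1986). Minimax multiple shrinkage estimation. *Ann. Statist.* **14** 188–205.

Juditsky, A., Rigollet, P. and Tsybakov, A. B. (2008). Learning by mirror averaging. *Ann. Statist.* **36** 2183–2206.

Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. *Ann. Statist.* **1** 38–53.

Lecué, G. (2007). Suboptimality of penalized empirical risk minimization in classification. arXiv:math/0703811.

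Leung, G. and Barron, A. R. (2006). Information theory and mixing least-squares regressions. *IEEE Trans. Inform. Theory* **52** 3396–3410.

Rigollet, P. and Tsybakov, A. B. (2012). Sparse estimation by exponential weighting. *Statist. Sci.* **27** 558–575.

Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* **9** 1135–1151.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer, New York.

Wegel, T., Di Gennaro, F., So, G. and Yang, F. (2026). Hedging on the frontier: Learning new tasks with few samples. arXiv:2605.30997.
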